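\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Zero sets of smooth Fourier-invariant functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a closed set $E$ in $\R^d$, we construct a nonzero smooth function $f$ in $L^p\cap L^2$ that satisfies $\wh f=f$ and vanishes in a neighborhood of $E$, in each of three cases: $p=1$ and $E$ is countable; $1<p<2$ and $E$ has Hausdorff dimension less than $2d(1-1/p)$; $p=2$ and $E$ has finite measure. All three conditions are sharp. This gives a scale of results joining a theorem of Bondarenko and Seip, on the points $\sqrt n/[\log(\e+n)]^\beta$ with $\beta\le 1/2$, to one of Amrein and Berthier. When $E$ is discrete, $f$ may be taken integrable with a support whose measure grows arbitrarily slowly. On the line, we also show that every even entire function becomes integrable and Fourier-invariant after multiplication by a suitable zero-free entire function.
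\end{abstract}

\maketitle

\section{Introduction}

The interpolation formula of Radchenko and Viazovska \cite{RV} recovers an even Schwartz function $f$ on the line from the samples of $f$ and $\wh f$ at the points $\sqrt n$, $n\ge0$. Here and below,
\[
 \wh f(\xi)\coloneqq\int_{\R^d}f(x)\e^{-2\pi i x\cdot\xi}\dd x .
\]
Bondarenko and Seip \cite{BS} found that such recovery is impossible when $f$ and $\wh f$ are merely integrable. For $0\le\beta\le\frac12$, they constructed a real-valued continuous function $f$ in $L^1(\R)\cap L^2(\R)$, with $\wh f=f$ and $f(\frac12)=1$, that vanishes at the points
\[
 \lambda_n(\beta)\coloneqq\frac{\sqrt n}{[\log(\e+n)]^\beta},\qquad n\ge0.
\]
They also showed that their Hilbert space method cannot go beyond $\beta=\frac12$.

Our main result determines how large a prescribed zero set may be, in every dimension and for every integrability exponent between $1$ and $2$. We say that a property holds \emph{near} $E$ if it holds on an open set containing $E$.

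\begin{theorem}\label{thm:main}
Let $E$ be a closed subset of $\R^d$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $p=1$ and $E$ is countable;
\item[(b)] $1<p<2$ and $E$ has Hausdorff dimension less than $2d(1-1/p)$;
\item[(c)] $p=2$ and $E$ has finite Lebesgue measure.
\end{enumerate}
If $x_0\notin E\cup(-E)$, then there is a real-valued even function $f$ in $C^\infty\cap L^p\cap L^2$ such that
\[
 \wh f=f,\qquad f=0\ \text{ near }E,\qquad f(x_0)=1.
\]
\end{theorem}

Part (a) contains \cite[Theorem 1.1]{BS} and removes the restriction on $\beta$. None of the three size conditions can be relaxed. To make this precise, we call $E$ a \emph{uniqueness set for $L^p$} if $f=0$ is the only function such that $f$ and $\wh f$ are both continuous, belong to $L^p$, and vanish on $E$. A \emph{gauge} is a continuous, strictly increasing function $\gamma$ on $[0,\infty)$ with $\gamma(0)=0$. A \emph{growth function} is a nondecreasing unbounded function $\omega:[0,\infty)\to(0,\infty)$. We write $B_r$ for the closed ball of radius $r$ about the origin.

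\begin{theorem}\label{thm:sharp}
There is a closed uniqueness set $E\subset\R^d$ for $L^p$ such that
\begin{enumerate}
\item[(a)] if $p=1$, then $E$ has Hausdorff measure zero with respect to a gauge given in advance;
\item[(b)] if $1<p<2$, then $E$ has $2d(1-1/p)$-dimensional Hausdorff measure zero;
\item[(c)] if $p=2$, then $|E\cap B_R|\le\omega(R)$ for all $R$, where $\omega$ is a growth function given in advance.
\end{enumerate}
\end{theorem}

These theorems bear on a problem raised in \cite{BS}. By a theorem of Kulikov, Nazarov, and Sodin \cite{KNS}, sufficiently dense discrete samples of $f$ and $\wh f$ determine $f$ when both functions lie in the Sobolev space $H^1(\R)$. At the other extreme, Amrein and Berthier \cite[Proposition 6]{AB} proved that a nonzero $L^2$ function and its Fourier transform may vanish almost everywhere on any given set of finite measure. Bondarenko and Seip asked for a finer description of the passage between these two results. Theorems~\ref{thm:main} and \ref{thm:sharp} provide one in the $L^p$ scale. They also show that local smoothness is no obstacle: for closed sets, the Amrein--Berthier function may be taken to be $C^\infty$.

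For discrete sets, by which we mean sets with finitely many points in every ball, the case $p=1$ can be strengthened in two opposite directions. First, $f$ may be made to vanish on nearly all of $\R^d$.

\begin{theorem}\label{thm:sparse}
If $E$ is discrete and $\omega$ is a growth function, then the function $f$ of Theorem~\ref{thm:main}\,{\rm(a)} can be chosen so that
\[
 |\supp f\cap B_R|\le\omega(R),\qquad R\ge0 .
\]
\end{theorem}

This is best possible, because the support of a nonzero Fourier-invariant function in $L^1$ has infinite measure \cite{AB,Ben}. Second, $f$ may be entire and have no zeros other than the prescribed ones.

\begin{theorem}\label{thm:entire}
For every even entire function $P\not\equiv0$ of one variable, there is an even entire function $G$ such that $f=P\e^G$ is integrable on $\R$ and $\wh f=f$.
\end{theorem}

Thus symmetry is the only constraint on the complex zeros, multiplicities included, of an entire Fourier-invariant function in $L^1(\R)$. The choice $P(z)=\sin\pi z^2$ shows that the Radchenko--Viazovska formula fails even for entire functions in $L^1(\R)$ with $\wh f=f$. The function in Theorem~\ref{thm:entire} is in general complex-valued, and our proof gives no bound on its growth in the plane.

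We mention some related work. Katznelson \cite{Kat} showed that Poisson's formula may fail when $f$ and $\wh f$ are only integrable. Kolountzakis and Lev \cite{KoL} interpolated on discrete sets by functions with sparse spectrum. Nazarov and Olevskii \cite{NO} constructed a set of finite measure whose indicator function has spectrum of density zero; see also \cite{KP}. Multiplication by a rapidly oscillating periodic function, which we use to prove Theorem~\ref{thm:sparse}, is a standard device in this subject; see for instance \cite{AO}.

We will deduce parts (a) and (b) of Theorem~\ref{thm:main} from a more general theorem, stated in the next section together with a converse. The idea of the proof is to correct a Fourier-invariant Schwartz function on larger and larger balls. Each correction is nearly invisible on a bounded part of the Fourier side, and what remains of it there can be removed exactly. Hence every ball is altered only finitely many times, and the limit is smooth. This is carried out in Section~\ref{sec:corr}. Variants of the same scheme give Theorems~\ref{thm:sparse} and \ref{thm:entire} in Sections~\ref{sec:sparse} and \ref{sec:entire}. The final Section~\ref{sec:sharp} contains the converse results, and also identifies $2d/(d+1)$ as the critical exponent for radial functions.

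Throughout, $1\le p\le2$ and $1/p+1/q=1$. The Schwartz space is $\cS$, the pairing $\ip\cdot\cdot$ is bilinear, and convergence in $C^\infty$ means locally uniform convergence of all derivatives. We put $\norm g_A\coloneqq\norm{\wh g}_1$, so that
\[
 \norm g_\infty\le\norm g_A,\qquad \norm{gh}_A\le\norm g_A\norm h_A,\qquad \norm{\wh g}_A=\norm g_1 .
\]
For a $\Z^d$-periodic distribution $\sigma$, we let $\norm\sigma_{(s)}$ be the $\ell^s$ norm of its Fourier coefficients $\wh\sigma(m)$. We fix a smooth radial function $0\le\theta\le1$ that equals $1$ on $B_1$ and is supported in $B_2$, and we set $\theta_r\coloneqq\theta(\cdot/r)$; then $\norm{\theta_r}_A=\norm\theta_A$. We also fix a smooth even function $\kappa\ge0$ of integral $1$ supported in $B_{1/2}$, and we set $\kappa_\delta\coloneqq\delta^{-d}\kappa(\cdot/\delta)$. Constants $C$ may depend on $d$ and $p$ and need not be the same at each occurrence.

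\section{An existence theorem for thin sets}\label{sec:thin}

Let $E\subset\R^d$ be closed, and let $\mathcal E'(E)$ be the space of distributions with compact support contained in $E$. For $1<p\le2$, we say that $E$ is \emph{$p$-thin} if no nonzero $S$ in $\mathcal E'(E)$ has $\wh S\in L^q$. We say that $E$ is \emph{$1$-thin} if there is a constant $C_0>0$ such that
\begin{equation}\label{eq:thin}
 \sup_{\xi}|\wh S(\xi)|\le C_0\limsup_{|\xi|\to\infty}|\wh S(\xi)|,\qquad S\in\mathcal E'(E).
\end{equation}
Both conditions come from the uniqueness theory of trigonometric series, where \eqref{eq:thin} goes back to Piatetski-Shapiro; see \cite{KL}.

\begin{theorem}\label{thm:thin}
Let $E\subset\R^d$ be closed and $1\le p\le2$.
\begin{enumerate}
\item[(i)] Suppose that $E=-E$ is $p$-thin. Let $r>0$, and let $u\in C_c^\infty$ be real-valued, even, and zero near $E$. Then there is a real-valued even $f$ in $C^\infty\cap L^p\cap L^2$ such that
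\[
 \wh f=f,\qquad f=0\ \text{ near }E,\qquad f=u\ \text{ on }B_r .
\]
\item[(ii)] Suppose that $E$ is not $p$-thin. Then there is a locally finite union $E^*$ of translates of compact subsets of $E$ with the following property: if $f$ and $\wh f$ are in $L^p$ and vanish almost everywhere near $E^*$, then $f=0$.
\end{enumerate}
\end{theorem}

Consider any class of closed sets that is stable under $E\mapsto E\cup(-E)$ and under the formation of unions as in (ii). By the theorem, all its members admit a nonzero Fourier-invariant $L^p$ function vanishing near them if and only if all its members are $p$-thin. It is in this sense that thinness is the exact condition; we do not characterize individual zero sets.

To obtain parts (a) and (b) of Theorem~\ref{thm:main}, we apply (i) to $E\cup(-E)$ with $u(x_0)=1$ and $r>|x_0|$. This is permitted by the following classical lemma. Its second part goes back to Beurling \cite{Beu} and Salem \cite{Sal}, and we include a proof for convenience.

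\begin{lemma}\label{lem:examples}
A closed countable set is $1$-thin. If $1<p<2$, then a closed set of Hausdorff dimension less than $2d/q$ is $p$-thin.
\end{lemma}

\begin{proof}
In \eqref{eq:thin} we may assume that $\wh S$ is bounded. By a theorem of Loomis \cite{Loo}, a bounded continuous function with compact countable spectrum is almost periodic. Hence \eqref{eq:thin} holds with $C_0=1$ when $E$ is countable.

Now let $\dim E<\alpha<2d/q$, and let $S\in\mathcal E'(E)$ satisfy $\wh S\in L^q$. Given $J$, we cover $\supp S$ by finitely many open balls of radii $2^{-j}$, $j\ge J$, with at most $2^{j\alpha}$ balls of radius $2^{-j}$. By mollification, we find smooth functions $0\le\rho_j\le1$ that equal $1$ on the balls of radius $2^{-j}$ and satisfy
\[
 |\supp\rho_j|\le C2^{j(\alpha-d)},\qquad |\partial^\nu\rho_j|\le C_\nu2^{j|\nu|}.
\]
By Leibniz's rule, $\chi_j\coloneqq\rho_j\prod_{J\le i<j}(1-\rho_i)$ obeys bounds of the same form, and $\sum_j\chi_j=1$ near $\supp S$. H\"older's inequality and Plancherel's identity give
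\[
 \norm{\wh\chi_j}_p\le C2^{jd(1/p-1/2)}\norm{(1+4^{-j}|\xi|^2)^d\,\wh\chi_j}_2\le C2^{j(\alpha/2-d/q)}.
\]
Hence $|\ip Sg|\le C\norm{\wh S}_q\norm g_A\sum_{j\ge J}2^{j(\alpha/2-d/q)}$ for every $g$ in $\cS$. Letting $J\to\infty$, we get $S=0$.
\end{proof}

Theorem~\ref{thm:thin} also produces integrable functions vanishing near uncountable sets, such as the periodic Cantor set $E=\{x\in\R:\dist(3^jx,\Z)\le\frac13\text{ for all }j\ge0\}$. Indeed, let $\Psi$ be smooth and periodic, of mean zero, and equal to $1$ near $[-\frac13,\frac13]$. For $S\in\mathcal E'(E)$ we have $S=\Psi(3^j\cdot)S$, so that $\wh S(\xi)=\sum_{m\ne0}\wh\Psi(m)\wh S(\xi-3^jm)$. Letting $j\to\infty$ gives \eqref{eq:thin}.

We will use thinness in the following dual form.

\begin{lemma}\label{lem:cutoff}
If $E$ is $p$-thin, then there is a constant $C_E$ with the following property. For every compact set $K=-K\subset E$ and every $\eps>0$, there is a real-valued even $\chi$ in $\cS$ such that
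\[
 \chi=1\ \text{ near }K,\qquad \norm{\wh\chi}_p\le C_E,\qquad \norm\chi_2\le\eps .
\]
\end{lemma}

\begin{proof}
Put $C_E=1$ if $p>1$ and $C_E=2C_0\norm\theta_A^2$ if $p=1$. We give $\cS$ the norm
\[
 \max\bigl(\norm{\wh g}_p/C_E,\ \norm{\wh g}_2/\eps\bigr).
\]
Let $\mathcal J$ be the subspace of functions vanishing near $K$, and choose $r$ with $K\subset B_{r/2}$. It suffices to find an element of $\theta_r+\mathcal J$ of norm less than $1$, since we may then pass to the real part of its even part.

If there is no such element, then the Hahn--Banach theorem yields a functional $S$ of norm at most $1$ that annihilates $\mathcal J$ and satisfies $\ip S{\theta_r}\ge1$. Thus $S\in\mathcal E'(K)$. Extending $S$ to $L^p\times L^2$ along the embedding $g\mapsto(\wh g,\wh g)$, we see that $\wh S=a+b$ with $\norm a_q\le1/C_E$ and $b\in L^2$. Since $S=\theta_rS$,
\[
 \wh S=a*\wh\theta_r+b*\wh\theta_r .
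\]
The last term is bounded, belongs to $L^2$, and tends to $0$ at infinity. If $p>1$, it follows that $\wh S\in L^q$, whence $S=0$. If $p=1$, then \eqref{eq:thin} gives $\norm{\wh S}_\infty\le C_0\norm\theta_A/C_E$, whence $|\ip S{\theta_r}|\le\frac12$. Either conclusion is a contradiction.
\end{proof}

\section{Successive corrections}\label{sec:corr}

We begin with a smooth version of the familiar argument with two projections; compare \cite{AB,HJ}.

\begin{lemma}\label{lem:ext}
For every $r>0$, there is a continuous linear map $T_r:C^\infty\to\cS$ such that
\[
 T_ru=u\quad\text{and}\quad\wh{T_ru}=0\qquad\text{on }B_r .
\]
It maps even functions to even functions and real-valued functions to real-valued functions, and $\norm{T_ru}_2\le C_r\norm u_2$.
\end{lemma}

\begin{proof}
Define contractions on $L^2$ by $\mathsf Mg=\theta_rg$ and $\wh{\mathsf Qg}=\theta_r\wh g$. The operator $\mathsf{MQ}$ is Hilbert--Schmidt, so it attains its norm. If $\norm{\mathsf{MQ}g}_2=\norm g_2=1$, then $\mathsf Qg$ is nonzero, and both it and its Fourier transform are supported in $B_{2r}$. This is impossible, and hence $\norm{\mathsf{MQ}}<1$. We set
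\[
 v\coloneqq(I-\mathsf{MQ})^{-1}(\theta_ru),\qquad T_ru\coloneqq v-\mathsf Qv .
\]
Then $v=\theta_r(u+\mathsf Qv)$. Since $\mathsf Q$ maps $L^2$ continuously into $C^\infty$, the maps $u\mapsto v$ and $T_r$ are continuous from $C^\infty$ to $\cS$. The same identity shows that $T_ru=u$ on $B_r$, while $\wh{T_ru}=(1-\theta_r)\wh v$. The remaining assertions are clear from the definition.
\end{proof}

If $h\in\cS$ is even, then $h+\wh h$ is Fourier-invariant, and it is real-valued when $h$ is. For even $u$ in $C^\infty$, the function
\[
 U_ru\coloneqq T_ru+\wh{T_ru}
\]
is therefore a Fourier-invariant Schwartz function that equals $u$ on $B_r$. We have no useful bound for $U_r$ in terms of $r$. We need none, because $r$ will always be fixed before the argument of $U_r$ is made small.

The next lemma is the basic step. It replaces a remainder $t$ by a finished piece $v$ and a much smaller remainder $t'$.

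\begin{lemma}\label{lem:step}
Let $E=-E$ be $p$-thin, let $t\in\cS$ be even and zero on $B_r$, and let $\eps>0$. Then there are even functions $v\in C_c^\infty$ and $t'\in\cS$, real-valued if $t$ is, such that
\begin{enumerate}
\item[(i)] $v$ vanishes on $B_r$ and near $E$;
\item[(ii)] $t'$ vanishes on $B_{r+1}$, and $\norm{t'}_A\le\eps$;
\item[(iii)] $w\coloneqq v+t'-t$ is Fourier-invariant, and $\norm w_p\le C_E\norm t_A+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $R\ge r+1$ so large that $g\coloneqq\theta_Rt$ satisfies $(1+C_E)\norm{t-g}_A\le\eps/2$. We take $\chi$ from Lemma~\ref{lem:cutoff} with $K=E\cap\supp g$ and put
\[
 h\coloneqq g\chi,\qquad v\coloneqq g-h,\qquad t'\coloneqq t-g-\wh h+U_R\wh h .
\]
Then (i) holds, $t'=0$ on $B_R$, and $w=-h-\wh h+U_R\wh h$ is Fourier-invariant. Since $\norm{\wh h}_p\le\norm{\wh g}_1\norm{\wh\chi}_p$, we have
\[
 \norm{t'}_A\le\frac\eps2+\norm h_1+\norm{U_R\wh h}_A,\qquad
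 \norm w_p\le C_E\norm t_A+\frac\eps2+\norm h_p+\norm{U_R\wh h}_p .
\]
We now let $\norm\chi_2\to0$ with $R$ fixed. As $h$ is supported in $B_{2R}$, both $\norm h_1$ and $\norm h_p$ tend to $0$, and $\wh h\to0$ in $C^\infty$. Hence $U_R\wh h\to0$ in $\cS$, and (ii) and (iii) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}\,{\rm(i)}]
Put $t_0\coloneqq U_ru-u$, which vanishes on $B_r$. For $k\ge1$, we apply Lemma~\ref{lem:step} to $t_{k-1}$ with radius $r+k-1$ and $\eps=2^{-k}$, and we call the resulting functions $v_k$ and $t_k$. Then
\[
 f_k\coloneqq u+v_1+\dots+v_k+t_k
\]
is Fourier-invariant, and $\norm{f_{k+1}-f_k}_p\le(C_E+1)2^{-k}$ for $k\ge1$. Hence $f_k$ converges in $L^p$ to a function $f$ with $\wh f=f$. By the Hausdorff--Young inequality, $f\in L^p\cap L^q\subset L^2$. Since $t_k$ and $v_{k+1}$ vanish on $B_{r+k}$, we have $f=u+\sum_kv_k$, and this sum is locally finite. Thus $f$ is smooth, vanishes near $E$, and equals $u$ on $B_r$.
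\end{proof}

Sets of positive measure are not thin. To treat them, we use the following theorem of Amrein and Berthier \cite{AB}, see also \cite{HJ}: if $|\Omega|<\infty$, then there is $c_\Omega<1$ such that
\begin{equation}\label{eq:AB}
 \norm{\wh g}_{L^2(\Omega)}\le c_\Omega\norm g_2\qquad\text{for all $g\in L^2$ vanishing outside $\Omega$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(c)}]
We may assume that $E=-E$. Choose $r>|x_0|$ and a real-valued even $u\in C_c^\infty$ that vanishes near $E$ and has $u(x_0)=1$. Put $\Omega_k\coloneqq E\cup B_{r+k}$. Starting from $f_0\coloneqq U_{r+1}u$, we construct real-valued Fourier-invariant Schwartz functions $f_k$ such that $f_k=0$ near $E\cap B_{r+k}$, $f_{k+1}=f_k$ on $B_{r+k}$, and
\begin{equation}\label{eq:L2}
 \norm{f_k}_{L^2(E)}\le2^{-k}(1-c_{\Omega_k}),\qquad \norm{f_{k+1}-f_k}_2\le3\cdot2^{-k},\qquad k\ge1 .
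\end{equation}
Their limit is the required function.

Suppose that $f_k$ is given. The closed set $E\cap\supp f_k$ does not meet $B_{r+k}$. Multiplying $f_k$ by a cutoff, we therefore get a smooth real-valued even function $t$ that vanishes on $B_{r+k}$ and equals $f_k$ near $E$. By \eqref{eq:AB} and a Neumann series, there is a real-valued even $g\in L^2$, vanishing outside $\Omega_k$, such that
\[
 g+\wh g=t\ \text{ a.e. on }\Omega_k,\qquad \norm g_2\le\norm{f_k}_{L^2(E)}/(1-c_{\Omega_k}).
\]
Let $\eta>0$. Approximating $g$ by real-valued even Schwartz functions, we find a real-valued Fourier-invariant $w\in\cS$ with $\norm{w-g-\wh g}_2\le\eta$. Then $\norm{t-w}_{L^2(\Omega_k)}\le\eta$. Hence there is a real-valued even $\rho\in C_c^\infty$ that equals $1$ near the compact set $\Omega_k\cap B_{r+k+1}$ and satisfies $\norm{\rho\,(t-w)}_2\le2\eta$. We define
\[
 f_{k+1}\coloneqq f_k-w-U_{r+k+2}\bigl(\rho\,(t-w)\bigr).
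\]
Near $\Omega_k\cap B_{r+k+1}$ we have $f_{k+1}=f_k-t$. So $f_{k+1}=f_k$ on $B_{r+k}$, and $f_{k+1}=0$ near $E\cap B_{r+k+1}$. By the $L^2$ bound in Lemma~\ref{lem:ext},
\[
 \norm{f_{k+1}}_{L^2(E)}\le C_k\eta,\qquad \norm{f_{k+1}-f_k}_2\le2\norm g_2+C_k\eta ,
\]
with $C_k$ independent of $\eta$. A small enough $\eta$ yields \eqref{eq:L2}.
\end{proof}

\section{Functions with sparse support}\label{sec:sparse}

In this section, $E=-E$ is discrete and $\omega$ is a growth function. For a measurable set $\Omega$, we put
\[
 |\Omega|_\omega\coloneqq\sup_{R\ge0}\frac{|\Omega\cap B_R|}{\omega(R)} .
\]
This quantity is countably subadditive, and $|\Omega|_\omega\le|\Omega|/\omega(r)$ when $\Omega\subset\{|x|\ge r\}$.

We fix a real-valued even $\psi\in C_c^\infty$, supported in $[-1,1]^d$, whose integer translates sum to $1$, and we define
\[
 D(g)\coloneqq\sum_{n\in\Z^d}\norm{\psi(\cdot-n)g}_A^{1/2},\qquad g\in\cS .
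\]
The functional $D$ is countably subadditive and invariant under integer translations. It satisfies
\[
 \norm g_A\le D(g)^2,\qquad D(\theta_Mg)\le\norm\theta_A^{1/2}D(g),
\]
and $D^2$ is dominated by a continuous norm on $\cS$. The square root is chosen for the following reason: a piece of norm $\delta^2$ can be compressed to a set of measure $O(\delta)$ at a cost $O(\delta)$.

We need two kinds of smooth, even, real-valued periodic functions. Let $x^*=(\frac12,\dots,\frac12)$. For $0<\delta\le1$, we let $\Phi_\delta$ be the periodization of $\theta_s(\cdot-x^*)$ with $s=\delta^{1/d}/8$, normalized to have mean $1$. Then
\begin{equation}\label{eq:Phi}
 \Phi_\delta\ge0,\qquad\Phi_\delta=0\ \text{ near }\Z^d,\qquad|\supp\Phi_\delta\cap[0,1]^d|\le\delta,\qquad\norm{\Phi_\delta}_{(1)}\le C/\delta .
\end{equation}
For $0<s\le\frac18$, we let $\Psi_s$ be the periodization of $\theta_s-\theta_s(\cdot-x^*)$. It has mean $0$, and
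\begin{equation}\label{eq:Psi}
 \Psi_s=1\ \text{ near }\Z^d,\qquad\norm{\Psi_s}_{L^1([0,1]^d)}\le Cs^d,\qquad\norm{\Psi_s}_{(1)}\le C .
\end{equation}

By an \emph{$(r,\eps)$-remainder} we mean a function $t=a+b$, where $a\in C_c^\infty$ and $b\in\cS$ are real-valued, even, and zero on $B_r$, and
\[
 \norm a_A\le\eps,\qquad|\supp a|_\omega\le\eps,\qquad D(b)\le\eps .
\]

\begin{lemma}\label{lem:sparse}
Let $t$ be an $(r,\eps)$-remainder with $0<\eps\le2^{-d-3}$. Then there are an $(r+1,\eps/2)$-remainder $t'$ and a real-valued even $v\in C_c^\infty$, vanishing on $B_r$ and near $E$, such that $w\coloneqq v+t'-t$ is Fourier-invariant and
\[
 \norm w_1\le C\eps,\qquad|\supp v|_\omega\le\bigl(1+2^d/\omega(0)\bigr)\eps .
\]
\end{lemma}

\begin{proof}
Write $t=a+b$ as above, and put $b_n\coloneqq\psi(\cdot-n)b$ and $\delta_n\coloneqq\norm{b_n}_A^{1/2}$. Then $\delta_{-n}=\delta_n$ and $\sum_n\delta_n\le\eps$. We choose parameters $L$, $s$, $M$, and $N$ in this order.

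Let $I$ be the set of $n$ with $|n|\le L$ and $\delta_n>0$. We take $L$ so large that $b^*\coloneqq b-\sum_{n\in I}b_n$ vanishes on $B_{r+1}$ and has $D(b^*)\le\eps^2$. By \eqref{eq:Psi}, we may fix $s$ so that $\norm{a\Psi_s(N\cdot)}_1\le\eps^2$ for all positive integers $N$. For such $N$, we define the even functions
\begin{align*}
 h&\coloneqq a\Psi_s(N\cdot)+\sum_{n\in I}b_n\bigl(1-\Phi_{\delta_n}(N\cdot)\bigr),\\
 v&\coloneqq t-b^*-h=a\bigl(1-\Psi_s(N\cdot)\bigr)+\sum_{n\in I}b_n\Phi_{\delta_n}(N\cdot).
\end{align*}
The support of the last sum has measure at most $2^d\sum\delta_n$, which gives the bound for $|\supp v|_\omega$. By \eqref{eq:Phi} and \eqref{eq:Psi},
\begin{equation}\label{eq:hbounds}
 \norm h_1\le\eps^2+2^{d+1}\sum_{n\in I}\delta_n^2\le(1+2^{d+1})\eps^2,\qquad
 \norm{\wh h}_1\le C\norm a_A+C\sum_{n\in I}\delta_n\le C\eps .
\end{equation}

Expanding the periodic factors, which have mean zero, we find that
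\begin{equation}\label{eq:hhat}
 \wh h(\xi)=\sum_{m\ne0}\wh g_m(\xi-Nm),\qquad g_m\coloneqq\wh\Psi_s(m)\,a-\sum_{n\in I}\wh\Phi_{\delta_n}(m)\,b_n .
\end{equation}
The functions $g_m=g_{-m}$ are real-valued, even, and independent of $N$. Every Schwartz seminorm of $g_m$ decays faster than any power of $|m|$, and in particular $\sum_mD(\wh g_m)<\infty$. Put
\[
 a'(\xi)\coloneqq-\sum_{0<|m|\le M}(\theta_M\wh g_m)(\xi-Nm).
\]
Then, for every $N$,
\[
 D(\wh h+a')\le\sum_{0<|m|\le M}D\bigl((1-\theta_M)\wh g_m\bigr)+\sum_{|m|>M}D(\wh g_m).
\]
By dominated convergence, we may fix $M$ so that the right-hand side is at most $\eps^2$.

We now let $N\to\infty$. The support of $a'$ has bounded measure and lies in $\{|\xi|\ge N-2M\}$. Moreover, $\wh h\to0$ in $C^\infty$ by \eqref{eq:hhat}. For all large $N$, we therefore have
\[
 a'=0\ \text{ on }B_{r+1},\qquad|\supp a'|_\omega\le\eps/2,\qquad D(U_{r+1}\wh h)\le\eps^2 .
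\]
The function $v$ is supported in a compact set independent of $N$, and this set contains only finitely many points $\lambda$ of $E$. By Dirichlet's approximation theorem, there are arbitrarily large $N$ for which all the points $N\lambda$ lie in a neighborhood of $\Z^d$ where $1-\Psi_s$ and all $\Phi_{\delta_n}$, $n\in I$, vanish. We fix such an $N$. Then $v=0$ near $E$.

Finally, we set
\[
 b'\coloneqq b^*-(\wh h+a')+U_{r+1}\wh h,\qquad t'\coloneqq a'+b' .
\]
Then $b'=0$ on $B_{r+1}$ and $D(b')\le3\eps^2\le\eps/2$. Also,
\[
 \norm{a'}_A\le\norm h_1+D(\wh h+a')^2\le(2+2^{d+1})\eps^2\le\eps/2 .
\]
So $t'$ is an $(r+1,\eps/2)$-remainder. The function $w=-h-\wh h+U_{r+1}\wh h$ is Fourier-invariant. Since $\norm{U_{r+1}\wh h}_1=\norm{U_{r+1}\wh h}_A\le\eps^4$, the bound for $\norm w_1$ follows from \eqref{eq:hbounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We may assume that $E=-E$. Choose $r>|x_0|$ and a real-valued even $u\in C_c^\infty$, vanishing near $E$, with $u(x_0)=1$ and $|\supp u|_\omega\le\frac12$. Fix a positive $\eps\le2^{-d-3}$ with $(1+2^d/\omega(0))\eps\le\frac14$. For small $c>0$, the function $t_0\coloneqq c(U_ru-u)$ is an $(r,\eps)$-remainder with $a=0$. Repeated use of Lemma~\ref{lem:sparse} gives functions $v_k$ and $(r+k,2^{-k}\eps)$-remainders $t_k$. The Fourier-invariant functions $cu+v_1+\dots+v_k+t_k$ converge in $L^1$ to the locally finite sum $f=cu+\sum_kv_k$, and $|\supp f|_\omega\le\frac12+\frac12$. The function $f/c$ has all the required properties.
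\end{proof}

\section{Entire functions with prescribed zeros}\label{sec:entire}

Here $d=1$ and functions are complex-valued. We combine Lemma~\ref{lem:step} with an approximation argument in the manner of Weierstrass and Carleman.

\begin{lemma}\label{lem:exp}
Let $Y\in C_c^\infty(\R)$ be even and equal to $1$ on $[-k,k]$, where $k>0$. Then there are even entire functions $\ell_j$ such that $\e^{\ell_j}\to Y$ in $C^\infty(\R)$ and $\ell_j(z)\to0$ uniformly for $|z|\le k/3$.
\end{lemma}

\begin{proof}
The range of $Y$ has planar measure zero, so it omits complex numbers $c$ that are arbitrarily close to $0$. For such $c$, we write $(Y-c)/(1-c)=\e^{\ell}$ with $\ell$ smooth and $\ell(0)=0$. Then $\ell$ is even, vanishes on $[-k,k]$, and is constant for large $|x|$. The even entire functions
\[
 z\longmapsto\sqrt s\int_{|x|\ge k}\ell(x)\e^{-\pi s(z-x)^2}\dd x
\]
tend to $\ell$ in $C^\infty(\R)$ as $s\to\infty$. They tend to $0$ uniformly for $|z|\le k/3$, because $\operatorname{Re}(z-x)^2\ge x^2/3$ there. It remains to let $c\to0$ and to take $s$ large enough depending on $c$.
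\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
The set $E$ of real zeros of $P$ is symmetric, and it is $1$-thin by Lemma~\ref{lem:examples}. We construct even entire functions $G_k$ and Fourier-invariant functions
\[
 f_k=Py_k+t_k,\qquad k\ge1,
\]
where $y_k\in C_c^\infty$ and $t_k\in\cS$ are even, and $y_k=\e^{G_k}$ and $t_k=0$ on $[-k,k]$. We begin with $G_1=0$, $y_1=\theta$, and $f_1=U_1P$.

Given $f_k$, we apply Lemma~\ref{lem:step} to $t_k$ with $r=k$ and $\eps=2^{-k}$. Since $v$ vanishes near $E$ and on $[-k,k]$, the function $y\coloneqq y_k+v/P$ belongs to $C_c^\infty$ and equals $\e^{G_k}$ on $[-k,k]$. Moreover, $Py+t'=f_k+w$ is Fourier-invariant. We take $\ell_j$ from Lemma~\ref{lem:exp} with $Y=y\e^{-G_k}$ and put
\begin{gather*}
 G_{k+1}\coloneqq G_k+\ell_j,\qquad\Delta\coloneqq\e^{G_{k+1}}-y,\\
 y_{k+1}\coloneqq y+\theta_{k+1}\Delta,\qquad t_{k+1}\coloneqq t'+U_{k+1}(P\Delta)-\theta_{k+1}P\Delta .
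\end{gather*}
Then $f_{k+1}=f_k+w+U_{k+1}(P\Delta)$ is Fourier-invariant and has the required form. As $j\to\infty$, we have $\Delta\to0$ in $C^\infty$. Hence we may fix $j$ so that
\[
 \norm{t_{k+1}}_A\le2^{1-k},\qquad\norm{f_{k+1}-f_k}_1\le C_E\norm{t_k}_A+2^{1-k},\qquad\max_{|z|\le k/3}|G_{k+1}(z)-G_k(z)|\le2^{-k}.
\]
It follows that $G_k$ converges locally uniformly to an even entire function $G$, and that $f_k$ converges in $L^1$ to a Fourier-invariant function $f$. Since $f_k=P\e^{G_k}$ on $[-k,k]$, we have $f=P\e^G$.
\end{proof}

\section{The case of larger sets}\label{sec:sharp}

It remains to prove Theorem~\ref{thm:thin}\,(ii) and Theorem~\ref{thm:sharp}. Lemma~\ref{lem:ext} is again the starting point: it allows us to test $f$ and $\wh f$ only far from the origin.

\begin{lemma}\label{lem:tests}
There are functions $\varphi_k\in C_c^\infty$, $k\ge1$, with $\varphi_k=0$ on $B_{k/2}$, such that the only tempered distribution $f$ with $\ip f{\varphi_k}\to0$ and $\ip{\wh f}{\varphi_k}\to0$ is $f=0$.
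\end{lemma}

\begin{proof}
Let $(g_j)$ be a sequence in which every member of a countable dense subset of $\cS$ occurs infinitely often. We write $g_j=a_j+\wh b_j$ with $\wh b_j=T_jg_j$. Both $a_j$ and $b_j$ are Schwartz functions vanishing on $B_j$. Put $\varphi_{2j-1}=\theta_{R_j}a_j$ and $\varphi_{2j}=\theta_{R_j}b_j$, where $R_j$ grows so fast that $g_j-\varphi_{2j-1}-\wh\varphi_{2j}\to0$ in $\cS$. The assumptions on $f$ then give $\ip f{g_j}\to0$, so $f$ vanishes on a dense subset of $\cS$.
\end{proof}

We keep this sequence fixed from now on.

\begin{lemma}\label{lem:criterion}
Let $S_k$ be compactly supported distributions with $\norm{\wh S_k-\wh\varphi_k}_q\to0$. If $f$ and $\wh f$ are in $L^p$ and vanish almost everywhere near $\bigcup_k\supp S_k$, then $f=0$. If the $S_k$ are measures, then $\bigcup_k\supp S_k$ is a uniqueness set for $L^p$.
\end{lemma}

\begin{proof}
Let $F$ be either $f$ or $\wh f$. By Parseval's formula and H\"older's inequality,
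\[
 |\ip{S_k-\varphi_k}{F*\kappa_\delta}|\le\norm{\wh S_k-\wh\varphi_k}_q\norm{\wh F}_p .
\]
As $\delta\to0$, we have $\ip{S_k}{F*\kappa_\delta}\to0$ if $F$ vanishes near $\supp S_k$. The same holds if $S_k$ is a measure and $F$ is continuous and vanishes on $\supp S_k$. Hence $\ip F{\varphi_k}\to0$, and Lemma~\ref{lem:tests} applies.
\end{proof}

If $\sigma$ is a periodic distribution, then the Fourier transform of $\varphi_k\sigma$ is $\sum_m\wh\sigma(m)\wh\varphi_k(\xi-m)$. By H\"older's inequality, its $L^q$ norm is at most $C_k\norm\sigma_{(q)}$. Lemma~\ref{lem:criterion} therefore applies to
\begin{equation}\label{eq:Sk}
 S_k=\varphi_k\sigma_k,\qquad\text{provided that}\quad\norm{\sigma_k-1}_{(q)}\le\frac1{kC_k}.
\end{equation}
The supports of these $S_k$ form a locally finite family, so their union is closed.

\begin{proof}[Proof of Theorem~\ref{thm:thin}\,{\rm(ii)}]
Let $\eps>0$. We claim that there are $S\in\mathcal E'(E)$ and a positive integer $N$ such that
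\begin{equation}\label{eq:SN}
 \wh S(0)=1,\qquad\bigl\lVert(\wh S(Nm))_{m\ne0}\bigr\rVert_{\ell^q}\le\eps .
\end{equation}
If $p=1$, then \eqref{eq:thin} fails for $C_0=1/\eps$. After multiplying the offending distribution by a constant and a character, we have $\wh S(0)=1$ and $\limsup|\wh S|<\eps$. If $p>1$, we likewise find $S$ with $\wh S(0)=1$ and $\wh S\in L^q$. Since $\wh S=\wh S*\wh\theta_r$ for large $r$, H\"older's inequality gives $\sum_m|\wh S(m)|^q<\infty$. In both cases, \eqref{eq:SN} holds for large $N$.

By Poisson's formula,
\[
 \sigma\coloneqq N^{-d}\sum_{n\in\Z^d}S(\cdot-n/N)=\sum_{m\in\Z^d}\wh S(Nm)\e^{2\pi iNm\cdot x},
\]
so $\norm{\sigma-1}_{(q)}\le\eps$. We use distributions of this form in \eqref{eq:Sk}. Each $\supp S_k$ is then a finite union of translates of compact subsets of $E$, and we take $E^*=\bigcup_k\supp S_k$.
\end{proof}

For Theorem~\ref{thm:sharp}, we need periodic measures with small support. The next lemma is a form of results of Ivashev-Musatov \cite{IM} for $q=\infty$ and of Dobronravov \cite{Dob} for $q<\infty$. We give a direct proof, based on the customary random and infinite product constructions.

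\begin{lemma}\label{lem:measure}
Let $2<q\le\infty$. Let $\gamma(t)=t^{2d/q}$ if $q<\infty$, and let $\gamma$ be any gauge if $q=\infty$. For every $\eps>0$, there is a positive periodic measure $\sigma$ such that $\norm{\sigma-1}_{(q)}\le\eps$ and $\supp\sigma$ has Hausdorff measure zero with respect to $\gamma$.
\end{lemma}

\begin{proof}
We work on $\R^d/\Z^d$. We first show that for $0<\eta<1$ there is a smooth $F\ge0$ with $\norm{F-1}_{(q)}\le\eta$ whose support is covered by finitely many balls with diameters $d_i\le\eta$ and $\sum\gamma(d_i)\le\eta$.

Fix a positive integer $n$. Let $x_1,x_2,\dots$ be independent and uniformly distributed points. For large $N$, we define $\delta=\delta_N$ by $N\gamma(\delta)=\eta/n$, and we let $F_N$ be the periodization of $N^{-1}\sum_{j\le N}\kappa_\delta(\cdot-x_j)$. Then $\delta_N\to0$ and
\[
 \wh F_N(m)=\wh\kappa(\delta m)\,\frac1N\sum_{j\le N}\e^{-2\pi im\cdot x_j}.
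\]
By the law of large numbers, almost surely $\wh F_N(m)\to0$ for every $m\ne0$. If $q<\infty$, the Marcinkiewicz--Zygmund inequality gives
\[
 \mathbb E\norm{F_N-1}_{(q)}^q\le CN^{-q/2}\sum_m|\wh\kappa(\delta m)|^q\le CN^{-q/2}\delta^{-d}=C(n/\eta)^{q/2}.
\]
By Fatou's lemma, we may thus fix the points so that, in addition,
\[
 \norm{F_N-1}_{(q)}\le H\coloneqq C(n/\eta)^{1/2}
\]
for infinitely many $N$. For $q=\infty$, this bound is trivial.

The coefficient sequences of these functions $F_N-1$ decay at infinity and tend to $0$ coordinatewise as $N\to\infty$. We can therefore select $n$ of them in succession, with $\delta_N\le\eta$, that lie within $H/n$ in $\ell^q$ of their restrictions to pairwise disjoint finite sets. The average $F$ of the selected $F_N$ satisfies
\[
 \norm{F-1}_{(q)}\le\frac{n^{1/q}H+H}{n}\le C\eta^{-1/2}n^{1/q-1/2},
\]
which is at most $\eta$ for large $n$ because $q>2$. Each selected $F_N$ is supported in $N$ balls of diameter $\delta_N$, so the covering condition holds as well.

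We now choose such functions $F^{(1)},F^{(2)},\dots$ with parameters $\eta_j\to0$, and we put $\Pi_0=1$ and $\Pi_j=\Pi_{j-1}F^{(j)}$. If each $\eta_j$ is small enough, then
\[
 \norm{\Pi_j-\Pi_{j-1}}_{(q)}\le\norm{\Pi_{j-1}}_{(1)}\,\eta_j\le2^{-j}\eps .
\]
The nonnegative functions $\Pi_j$ then converge weakly to a positive measure $\sigma$ with $\norm{\sigma-1}_{(q)}\le\eps$. Its support is contained in $\supp F^{(j)}$ for every $j$, and so it has Hausdorff measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Parts (a) and (b) follow when we use the measures of Lemma~\ref{lem:measure} in \eqref{eq:Sk} and take $E=\bigcup_k\supp S_k$.

To prove (c), we fix $k$ and use the notation of Section~\ref{sec:sparse}. By \eqref{eq:Phi}, we may choose $\delta$ so that the set $K_k\coloneqq\supp(\varphi_k\Phi_\delta(N\cdot))$ satisfies $|K_k|_\omega\le2^{-k-1}$ for every positive integer $N$. The function $h\coloneqq\varphi_k(1-\Phi_\delta(N\cdot))$ has Fourier transform $-\sum_{m\ne0}\wh\Phi_\delta(m)\wh\varphi_k(\xi-Nm)$. Hence, for some $M$ independent of $N$, the $L^2$ norm of $\wh h$ outside the symmetric set
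\[
 \Omega_k\coloneqq\bigcup_{0<|m|\le M}(Nm+B_M)
\]
is at most $1/k$. We then take $N$ so large that $\Omega_k\cap B_k=\emptyset$ and $|\Omega_k|_\omega\le2^{-k-1}$.

The set $E\coloneqq\bigcup_k(K_k\cup\Omega_k)$ is closed, and $|E|_\omega\le1$. Suppose that $f\in L^2$ and that $f$ and $\wh f$ vanish almost everywhere on $E$. If $F$ is either $f$ or $\wh f$, then $F=0$ on $K_k$ and $\wh F=0$ on $\Omega_k$, so that
\[
 |\ip F{\varphi_k}|=|\ip Fh|=\Bigl|\int_{\R^d}\wh F(-\xi)\wh h(\xi)\dd\xi\Bigr|\le\frac{\norm f_2}k .
\]
By Lemma~\ref{lem:tests}, $f=0$.
\end{proof}

We end with the radial version of the problem of Bondarenko and Seip. Its critical exponent reduces to $p=1$ when $d=1$.

\begin{corollary}
Let $d\ge2$ and $1\le p\le2$. The following are equivalent:
\begin{enumerate}
\item[(i)] for every discrete set $\Lambda$ of positive numbers, there is a nonzero continuous radial $f$ in $L^p(\R^d)$ such that $\wh f=f$ and $f(x)=0$ whenever $|x|\in\Lambda$;
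\item[(ii)] $p\ge2d/(d+1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (ii) says that $q\le2d/(d-1)$. For such $q$, Agranovsky and Narayanan \cite{AN} proved that a distribution supported on a smooth hypersurface is zero if its Fourier transform is in $L^q$. Hence $\{x:|x|\in\Lambda\}$ is $p$-thin. We apply Theorem~\ref{thm:thin}\,(i) with $u(0)=1$ and average the resulting function over rotations.

Suppose instead that $q>2d/(d-1)$. Let $\tau_r$ be surface measure on the sphere $|x|=r$. Then $\varphi_k=\int\varphi_k\tau_r\dd r$, where $r$ runs over a compact subinterval of $[k/2,\infty)$. On this interval, the standard decay of $\wh\tau_r$ gives
\[
 |\wh{\varphi_k\tau_r}(\xi)|\le C_k(1+|\xi|)^{-(d-1)/2}.
\]
The Fourier transforms of the Riemann sums of the integral converge locally uniformly to $\wh\varphi_k$, and by this bound they converge in $L^q$. We let $S_k$ be a Riemann sum with $\norm{\wh S_k-\wh\varphi_k}_q\le1/k$. The radii that occur in these sums form a discrete set $\Lambda$, and (i) fails for this set by Lemma~\ref{lem:criterion}.
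\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
M.~L. Agranovsky and E.~K. Narayanan,
\emph{$L^p$-integrability, supports of Fourier transforms and uniqueness for convolution equations},
J. Fourier Anal. Appl. \textbf{10} (2004), 315--324.

\bibitem{AO}
T.~Amit and A.~Olevskii,
\emph{On the annihilation of thin sets}, arXiv:1711.04131.

\bibitem{AB}
W.~O. Amrein and A.~M. Berthier,
\emph{On support properties of $L^p$-functions and their Fourier transforms},
J. Funct. Anal. \textbf{24} (1977), 258--267.

\bibitem{Ben}
M.~Benedicks,
\emph{On Fourier transforms of functions supported on sets of finite Lebesgue measure},
J. Math. Anal. Appl. \textbf{106} (1985), 180--183.

\bibitem{Beu}
A.~Beurling,
\emph{On a closure problem},
Ark. Mat. \textbf{1} (1951), 301--303.

\bibitem{BS}
A.~Bondarenko and K.~Seip,
\emph{Fourier-invariant functions with dense zero sets}, arXiv:2608.13468.

\bibitem{Dob}
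N.~P. Dobronravov,
\emph{A measure with small support and $p$-summable Fourier transform}, arXiv:2412.07314.

\bibitem{HJ}
V.~Havin and B.~J\"oricke,
\emph{The Uncertainty Principle in Harmonic Analysis},
Springer-Verlag, Berlin, 1994.

\bibitem{IM}
O.~S. Ivashev-Musatov,
\emph{$M$-sets and Hausdorff measure},
Dokl. Akad. Nauk SSSR \textbf{142} (1962), 1001--1004.

\bibitem{Kat}
Y.~Katznelson,
\emph{Une remarque concernant la formule de Poisson},
Studia Math. \textbf{29} (1967), 107--108.

\bibitem{KL}
A.~S. Kechris and A.~Louveau,
\emph{Descriptive Set Theory and the Structure of Sets of Uniqueness},
London Math. Soc. Lecture Note Ser. \textbf{128}, Cambridge University Press, Cambridge, 1987.

\bibitem{KP}
S.~V. Kislyakov and P.~S. Perstneva,
\emph{Indicator functions with uniformly bounded Fourier sums and large gaps in the spectrum},
J. Fourier Anal. Appl. \textbf{27} (2021).

\bibitem{KoL}
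M.~N. Kolountzakis and N.~Lev,
\emph{Tiling by translates of a function: results and open problems}, arXiv:2009.09410.

\bibitem{KNS}
A.~Kulikov, F.~Nazarov, and M.~Sodin,
\emph{Fourier uniqueness and non-uniqueness pairs},
J. Math. Phys. Anal. Geom. \textbf{21} (2025), 84--130.

\bibitem{Loo}
L.~H. Loomis,
\emph{The spectral characterization of a class of almost periodic functions},
Ann. of Math. (2) \textbf{72} (1960), 362--368.

\bibitem{NO}
F.~Nazarov and A.~Olevskii,
\emph{A function with support of finite measure and ``small'' spectrum}, arXiv:1701.09114.

\bibitem{RV}
D.~Radchenko and M.~Viazovska,
\emph{Fourier interpolation on the real line},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 51--81.

\bibitem{Sal}
R.~Salem,
\emph{On singular monotonic functions whose spectrum has a given Hausdorff dimension},
Ark. Mat. \textbf{1} (1951), 353--365.

\end{thebibliography}
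\end{document}
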